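\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Proj}{\mathsf{Proj}}
\newcommand{\Lan}{\mathsf{Lan}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
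\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}

\title{Functorial factorizations in model categories:\\
{\large\sc Frobenius pairs, well-powered categories, and the weak Vop\v enka principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We answer in the negative the question whether the factorizations in a complete and cocomplete model category can always be chosen functorially. The counterexample is the Auslander-Buchweitz model structure of a Frobenius pair. It also gives a complete hereditary cotorsion pair which is not functorially complete. The obstruction is exact: a projective abelian model structure has functorial factorizations if, and only if, the underlying category is well-powered. The same obstruction shows that the Chorny-Dwyer model category of small functors has no cofibrant replacement functor. Finally, we settle the question for locally presentable categories: all model structures on such categories have functorial factorizations if, and only if, the weak Vop\v enka principle holds.
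\end{abstract}

\tableofcontents

\section{Introduction}

In the axioms given by D. Quillen \cite{Qu}, the morphisms of a model category are only required to have factorizations. The books of M. Hovey \cite{HoB} and P. Hirschhorn \cite{Hi} ask in addition that the factorizations be \textit{functorial}, and the same distinction separates \textit{complete} from \textit{functorially complete} cotorsion pairs \cite{Ho,St}. Functoriality holds for cofibrantly generated model categories and for accessible ones \cite{Ro}. If only finite limits and colimits are required, it can fail for lack of room: as has been observed on MathOverflow, finitely generated abelian groups have no functorial projective presentations. For complete and cocomplete categories, it has been an open question, as far as we know, whether the extra axiom is a real restriction. The best known candidates were the strict model structures on pro-categories \cite{Is}, but I. Barnea and T. Schlank \cite{BS} constructed functorial factorizations for them. Other candidates are the model categories of small functors of B. Chorny and W. Dwyer \cite{CD}, of the kind used in the calculus of functors \cite{BCR}.

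Our aim is to settle this question. We start from an idea of V. Becerril, O. Mendoza, M. P\'erez and V. Santiago \cite{BMPS}: a relative generator and cogenerator, in the sense of M. Auslander and R.-O. Buchweitz \cite{AB}, is enough to produce a model structure. Its factorizations are built from approximations chosen one object at a time. No generating set is involved, and so the construction applies to abelian categories in which an object has a proper class of quotients. We show that functorial approximations force the quotients of each object to form a set.

Section~\ref{sec:pre} fixes the terminology. In Section~\ref{sec:neg} we obtain a complete and cocomplete abelian model category in which neither factorization can be made functorial (Theorem~\ref{thm:main}), and we treat small functors (Theorem~\ref{thm:small}). Section~\ref{sec:pos} proves the converse of the obstruction, which gives a characterization of the projective abelian model structures with functorial factorizations (Theorem~\ref{thm:char}). None of these results needs a set-theoretic hypothesis beyond global choice. In Section~\ref{sec:lp} we turn, with different tools, to locally presentable categories. There we prove that functoriality of all model structures is equivalent to the weak Vop\v enka principle, and so is the existence of all projective, or of all injective, model structures on diagram categories (Theorem~\ref{thm:wvp}).

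The results on abelian categories have duals, which we use without restating them.

\section{Factorizations and approximations}\label{sec:pre}

This section collects what we need about weak factorization systems, and recalls how they arise from cotorsion pairs and Frobenius pairs.

\subsection{Notation}

We work in G\"odel-Bernays set theory with global choice, a conservative extension of ZFC. Categories are locally small. A category is \textbf{bicomplete} if it has all small limits and colimits, and \textbf{well-powered} if every object has only a set of subobjects. We write $\K^{\to}$ for the category of morphisms of $\K$, and $d\colon X_d\to Y_d$ for its objects. Functors between abelian categories are \emph{not} assumed to be additive. For locally presentable categories we refer to \cite{AR}.

\subsection{Weak factorization systems}

For a class $\J$ of morphisms, $\J^\square$ and ${}^\square\J$ denote the classes of morphisms with the right and the left lifting property with respect to $\J$. A \textbf{weak factorization system} is a pair $(\Lc,\R)$, with $\Lc={}^\square\R$ and $\R=\Lc^\square$, such that every morphism has an \textbf{$(\Lc,\R)$-factorization} $X\to E\to Y$, that is, one whose first part is in $\Lc$ and whose second part is in $\R$. A morphism of factorizations is a morphism under $X$ and over $Y$.

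Classes of the form ${}^\square\J$ are closed under coproducts, pushouts and transfinite compositions, and dually for $\J^\square$. By adjunction, we have the following principle:
\begin{equation}\label{eq:adj}
\text{a left adjoint which sends $\J$ into $\Lc$ also sends ${}^\square(\J^\square)$ into $\Lc$.}
\end{equation}

\begin{definition}
A \textbf{functorial factorization} on $\K$ is a functor $T\colon\K^\to\to\K$ with natural morphisms $X_d\to T(d)\to Y_d$ whose composite is $d$. The system $(\Lc,\R)$ is \textbf{functorial} if some functorial factorization consists of $(\Lc,\R)$-factorizations.

A \textbf{model category} is a bicomplete category with a closed model structure in the sense of Quillen. It \textbf{has functorial factorizations} if both of its weak factorization systems are functorial.
\end{definition}

\subsection{Cotorsion pairs and Frobenius pairs}

A pair $(\A,\B)$ of classes in an abelian category $\C$ is a \textbf{complete cotorsion pair} if each class is the $\Ext^1$-orthogonal of the other, and every $M\in\C$ fits into exact sequences
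\[
0\to B\to A\to M\to0\qquad\text{and}\qquad 0\to M\to B'\to A'\to0
\]
with $A,A'\in\A$ and $B,B'\in\B$. It is \textbf{functorially complete} if the sequences can be chosen functorially in $M$. The monomorphisms with cokernel in $\A$ and the epimorphisms with kernel in $\B$ form the \textbf{associated weak factorization system} (see \cite[Section 5]{St}). If this system is functorial, then the pair is functorially complete.

Following \cite{BMPS}, a \textbf{strong left Frobenius pair} consists of classes $\omega\subseteq\X\subseteq\C$, closed under direct summands, such that:
\begin{itemize}
\item $\X$ is closed under extensions and kernels of epimorphisms;
\item $\Ext^i(\X,\omega)=0=\Ext^i(\omega,\X)$ for $i>0$;
\item every object of $\X$ embeds in an object of $\omega$ with cokernel in $\X$, and is a quotient of an object of $\omega$ with kernel in $\X$.
\end{itemize}
We write $\X^\wedge$ for the class of objects with a finite resolution by objects of $\X$. The next result rests on the correspondence of Hovey \cite{Ho} and J. Gillespie \cite{Gi}.

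\begin{theorem}[{\cite[Section 4]{BMPS}}]\label{thm:BMPS}
A strong left Frobenius pair $(\X,\omega)$ induces an exact model structure on $\X^\wedge$, called its Auslander-Buchweitz model structure. Its two weak factorization systems are associated to the complete cotorsion pairs $(\X,\omega^\wedge)$ and $(\omega,\X^\wedge)$ in $\X^\wedge$.
\end{theorem}

If $\X^\wedge=\C$, this is a \textbf{projective abelian model structure}: its weak factorization systems are associated to complete cotorsion pairs $(\mathcal Q,\mathcal W)$ and $(\Proj(\C),\C)$, where $\mathcal W$ is thick and $\mathcal Q\cap\mathcal W=\Proj(\C)$.

\section{Non-functorial model structures from Frobenius pairs}\label{sec:neg}

We first show that a functorial replacement bounds the number of quotients of an object. Then we exhibit model categories in which the bound is violated.

\subsection{A bound on the number of quotients}

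\begin{lemma}\label{lem:key}
Let $Q$ be an endofunctor of a category, and $\varepsilon\colon Q\to\mathrm{id}$ a natural transformation. Let $q\colon X\to Y$, $q'\colon X\to Y'$, $g\colon QY\to X$ and $g'\colon QY'\to X$ satisfy
\[
qg=\varepsilon_Y,\qquad q'g'=\varepsilon_{Y'},\qquad g\,Q(q)=g'\,Q(q').
\]
If $u,v\colon N\to X$ satisfy $qu=qv$, then $q'u\varepsilon_N=q'v\varepsilon_N$.
\end{lemma}

\begin{proof}
We have
\[
q'u\varepsilon_N=\varepsilon_{Y'}Q(q')Q(u)=q'g'Q(q')Q(u)=q'g\,Q(qu).
\]
The same holds for $v$, and $Q(qu)=Q(qv)$.
\end{proof}

\begin{proposition}\label{prop:wp}
Let $\C$ be an abelian category with an endofunctor $Q$, taking projective values, and a natural epimorphism $\varepsilon\colon Q\to\mathrm{id}$. Then $\C$ is well-powered.
\end{proposition}

\begin{proof}
For a subobject $N$ of $X$, let $q_N\colon X\to X/N$ be the projection. Lift $\varepsilon_{X/N}$ to $g_N\colon Q(X/N)\to X$, and set $\theta_N:=g_NQ(q_N)$. Suppose $\theta_N=\theta_{N'}$. Apply Lemma~\ref{lem:key} to the inclusion $u$ of $N$ and to $v=0$. As $\varepsilon_N$ is epic, we get $N\subseteq N'$, and by symmetry $N=N'$. Thus the subobjects of $X$ inject into the set $\Hom(QX,X)$.
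\end{proof}

\subsection{The Frobenius pair of a Freyd envelope}

Let $\T$ be the unbounded derived category of abelian groups. Its \textbf{Freyd envelope} $\C$ is the category of functors $\T^{\rm op}\to\mathsf{Ab}$ which are cokernels of morphisms $h_A\to h_B$ between representable functors. We recall from \cite{Fr} and \cite[Chapter 5]{Ne} that:
\begin{itemize}
\item $\C$ is a locally small abelian category, and $\C^{\rm op}$ is equivalent to the Freyd envelope of $\T^{\rm op}$;
\item each $h_A$ is projective and injective, and every object is both a quotient and a subobject of a representable one.
\end{itemize}
The category $\C$ is bicomplete. Indeed, its objects send coproducts in $\T$ to products, so $A\mapsto h_A$ preserves coproducts. Hence coproducts in $\C$ can be formed on presentations, and products exist by duality.

Let $\omega$ be the class of projective, equivalently injective, objects. Then $(\C,\omega)$ is a strong left Frobenius pair, with $\C^\wedge=\C$ and $\omega^\wedge=\omega$.

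Fix a prime $p$. For each ordinal $\sigma$ there is an abelian $p$-group $G_\sigma$ such that $p^\sigma G_\sigma$ has order $p$ (a generalized Pr\"ufer group, see \cite[Section 81]{Fu}). Let $x_\sigma$ generate $p^\sigma G_\sigma$. Homomorphisms preserve the subgroups $p^\tau G$, and so
\begin{equation}\label{eq:height}
\text{for $\sigma<\tau$, no homomorphism $G_\tau\to G_\sigma$ sends $x_\tau$ to $x_\sigma$.}
\end{equation}
This use of heights is due to P. Freyd \cite{Fr2}, and the following consequence is known (see \cite[Appendix C]{Ne}).

\begin{lemma}\label{lem:notwp}
The category $\C$ is not well-powered.
\end{lemma}

\begin{proof}
Let $K_\sigma$ be the kernel of the morphism $h_\Z\to h_{G_\sigma}$ given by $x_\sigma$. Suppose $K_\sigma=K_\tau$ with $\sigma<\tau$. Since $h_{G_\sigma}$ is injective, $h_\Z\to h_{G_\sigma}$ factors through $h_\Z\to h_{G_\tau}$. Morphisms $h_{G_\tau}\to h_{G_\sigma}$ are group homomorphisms, and this contradicts \eqref{eq:height}.
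\end{proof}

\begin{theorem}\label{thm:main}
The Auslander-Buchweitz model structure of $(\C,\omega)$ makes $\C$ a bicomplete abelian model category in which neither weak factorization system is functorial. The complete hereditary cotorsion pairs $(\omega,\C)$ and $(\C,\omega)$ are not functorially complete.
\end{theorem}

\begin{proof}
The model structure exists by Theorem~\ref{thm:BMPS}, and its weak factorization systems are associated to the two given pairs. If $(\omega,\C)$ were functorially complete, then $\C$ would be well-powered by Proposition~\ref{prop:wp}, against Lemma~\ref{lem:notwp}. The dual argument applies to $(\C,\omega)$, since subobjects and quotients correspond bijectively.
\end{proof}

\subsection{Some remarks on small functors}

A simplicial endofunctor of the category of simplicial sets is \textbf{small} if it is the left Kan extension of its restriction to a small full sub-category. This holds whenever it preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$. By \cite{CD}, the small functors form a model category $\mathcal M$ with objectwise weak equivalences and fibrations. Here even a weak form of functoriality fails.

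\begin{theorem}\label{thm:small}
There is no endofunctor $Q$ of $\mathcal M$ with cofibrant values and a natural weak equivalence $\varepsilon\colon Q\to\mathrm{id}$. In particular, $\mathcal M$ does not have functorial factorizations.
\end{theorem}

\begin{proof}
Let $S^1=\Delta^1/\partial\Delta^1$ and $F=\Map(S^1,-)$. Regard $x_\sigma$ as a map from $S^1$ to the nerve $BG_\sigma$. Let $N_\sigma(K)$ be the union of the components of $F(K)$ which contain $\varphi x_\sigma$ for some $\varphi\colon BG_\sigma\to K$. This defines a simplicial subfunctor of $F$. It preserves $\lambda$-filtered colimits when $BG_\sigma$ is $\lambda$-presentable, so it is small. The components of $F(BG_\sigma)$ are the elements of $G_\sigma$. Thus \eqref{eq:height} gives $N_\sigma\not\subseteq N_\tau$ for $\sigma<\tau$.

Let $J$ be the nerve of the contractible groupoid with objects $0$ and $1$. Put $X=F\times J$, and let $q_\sigma\colon X\to Y_\sigma$ be the pushout of the projection $N_\sigma\times J\to N_\sigma$. Objectwise, $q_\sigma$ is the disjoint union of this projection and an identity. Hence it is a trivial fibration.

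If $Q$ exists, we can lift $\varepsilon_{Y_\sigma}$ to $g_\sigma\colon QY_\sigma\to X$. As $\Hom(QX,X)$ is a set, there are $\sigma<\tau$ with $g_\sigma Q(q_\sigma)=g_\tau Q(q_\tau)$. Apply Lemma~\ref{lem:key} to the two inclusions $N_\sigma\to X$ given by the vertices of $J$. It shows that the image of $\varepsilon_{N_\sigma}$ lies in $N_\tau$. Since $\varepsilon_{N_\sigma}$ is objectwise surjective on components, $N_\sigma\subseteq N_\tau$, a contradiction.
\end{proof}

\section{Functorial approximations in well-powered categories}\label{sec:pos}

Throughout this section, $\C$ is a bicomplete and well-powered abelian category. We prove a converse of Proposition~\ref{prop:wp} in two steps. The first replaces one stage of the small object argument, with no generating set available. The second uses a relative cogenerator to show that countably many stages suffice.

\subsection{Attaching cells functorially}

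\begin{proposition}\label{prop:step}
Let $(\Lc,\R)$ be a weak factorization system on $\C$ such that $\Lc$ consists of monomorphisms. There is a functorial factorization $T$ such that, for every $d\in\C^\to$:
\begin{itemize}
\item[(a)] $X_d\to T(d)$ belongs to $\Lc$;
\item[(b)] every $(\Lc,\R)$-factorization of $d$ has a morphism of factorizations to $T(d)$.
\end{itemize}
\end{proposition}

\begin{proof}
The category $\D=\C^\to$ is abelian and well-powered. Let $\D_\alpha$ consist of the subquotients of the objects of set-theoretic rank less than $\alpha$. These classes form a continuous chain with $\D_0=\emptyset$ and union $\D$. Each is essentially small and closed under subobjects and quotients.

\smallskip
\emph{Cells.} Call a set $U$ of quotients $u\colon z\to z_u$ of $z\in\D$ \emph{closed} if it contains all further quotients of its members. Given a functorial factorization $S$, put
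\[
M_US:=Y_z\times_{\lim_{u\in U}Y_{z_u}}\lim_{u\in U}S(z_u),
\]
and choose an $(\Lc,\R)$-factorization $X_z\to E\to M_US$ of the canonical morphism. Define $S'(d)$ by attaching to $S(d)$ one copy of $X_z\to E$, along $X_z\to X_d\to S(d)$, for each $\varphi\colon z\to d$ whose coimage is not in $U$.

Every $\varphi\colon z\to d$ now determines a morphism $e_\varphi\colon E\to S'(d)$. If its coimage $u$ is not in $U$, this is the attached copy. Otherwise it is the composite
\[
E\to M_US\to S(z_u)\to S(d)\to S'(d).
\]
For $\psi\colon d\to d'$, extend $S(\psi)$ over the attached copies by the rule $S'(\psi)e_\varphi=e_{\psi\varphi}$. Because $U$ is closed, the rule also holds for the remaining $\varphi$, so $S'$ is a functor. The morphisms $E\to Y_z\to Y_d$ make it a functorial factorization, and $S\to S'$ is objectwise in $\Lc$. We say that $S'$ is obtained by attaching the \emph{cell} $(z,U)$. Any set of cells can be attached at once.

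\smallskip
\emph{Construction of $T$.} Put $T_0(d)=X_d$. Given $T_\alpha$, choose an infinite regular cardinal $\kappa$ such that each object of $\D_{\alpha+1}$ has fewer than $\kappa$ quotients. Starting from $S^0=T_\alpha$, obtain $S^{\beta+1}$ from $S^\beta$ by attaching all cells $(z,U)$ such that $z$ belongs to a fixed skeleton of $\D_{\alpha+1}$ and $U$ contains all quotients of $z$ lying in $\D_\alpha$. Put $T_{\alpha+1}=S^\kappa$. In both recursions we take colimits at limit ordinals. Each stage is specified by a set of choices, so these are ordinary transfinite recursions.

If $d\in\D_\alpha$, the coimage of any $z\to d$ lies in $\D_\alpha$. So nothing is attached at $d$ from stage $\alpha$ on. The eventual values define a functorial factorization $T$ satisfying (a).

\smallskip
\emph{Proof of (b).} Let $X_d\to B\to Y_d$ be an $(\Lc,\R)$-factorization. We construct a compatible family of morphisms $b_v\colon B\to T(d_v)$, under $X_d$ and over $Y_{d_v}$, indexed by the quotients $v\colon d\to d_v$. Then $b_{\rm id}$ is the required morphism.

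Suppose the family is defined on the quotients lying in $\D_\alpha$. We extend it to those in $\D_{\alpha+1}$ by a second transfinite induction. At each step it is defined on a closed set $V$, and each $b_v$ factors through the subobject $S^\beta(d_v)$ of $T(d_v)$ for some $\beta<\kappa$. At the start this holds with $\beta=0$.

Let $w\colon d\to z$ be a quotient not in $V$, with $z$ in the skeleton of $\D_{\alpha+1}$. Put $U=\{u:uw\in V\}$. Then $(z,U)$ is one of our cells. Since $|U|<\kappa$, a single $\beta<\kappa$ works for all the $b_{uw}$ with $u\in U$. These morphisms give a commutative square
\[
\begin{array}{ccc}
X_d&\longrightarrow&E\\
\downarrow&&\downarrow\\
B&\longrightarrow&M_US^\beta
\end{array}
\]
whose top row passes through $X_z$. Choose a lifting $\ell\colon B\to E$, and put $b_{uw}=e_u\ell$ for every quotient $u$ of $z$. These morphisms factor through $S^{\beta+1}$, are compatible, and agree with the old ones for $u\in U$. They extend the family to a larger closed set, which contains $w$. At limit steps of either induction we take unions.
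\end{proof}

\subsection{Hereditary cotorsion pairs and projective model structures}

\begin{theorem}\label{thm:her}
Let $(\A,\B)$ be a complete cotorsion pair in $\C$. Suppose that $\B$ is closed under cokernels of monomorphisms, and that $\omega=\A\cap\B$ is closed under countable coproducts. Then the associated weak factorization system $(\Lc,\R)$ is functorial.
\end{theorem}

\begin{proof}
Let $T$ be as in Proposition~\ref{prop:step}. For $f\colon X\to Y$, put $Z_0=X$, $Z_{n+1}=T(Z_n\to Y)$ and $Z=\varinjlim Z_n$. This gives a functorial factorization with $X\to Z$ in $\Lc$. We must show that $Z\to Y$ is in $\R$.

Choose $(\Lc,\R)$-factorizations $Z_n\to E_n\to Y$ and morphisms of factorizations $E_n\to Z_{n+1}$. Then $Z=\varinjlim E_n$, each $X\to E_n$ is in $\Lc$, and $Z\to Y$ is epic. Let $B_n\in\B$ be the kernel of $E_n\to Y$. By completeness, there is an exact sequence
\[
0\to E_0/X\to W\to A\to0
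\]
with $W\in\B$ and $A\in\A$. Then $W\in\omega$. The induced morphism $E_0\to E_n\oplus W$ is monic, and its cokernel $W_n$ fits into exact sequences
\[
0\to E_n/X\to W_n\to A\to0\qquad\text{and}\qquad 0\to B_0\to B_n\oplus W\to W_n\to0.
\]
Hence $W_n\in\omega$. In the same way, if $K$ is the kernel of $Z\to Y$, we get an exact sequence
\[
0\to B_0\to K\oplus W\to\varinjlim W_n\to0.
\]
So it suffices to prove that $\varinjlim W_n\in\B$. This object is the cokernel of the endomorphism $\delta=1-\mathrm{shift}$ of $\bigoplus W_n\in\B$. It remains to see that $\delta$ is monic.

For $n\geq1$, let $C_n=(Z_n\oplus W)/E_0$. The morphism $C_n\to C_{n+1}$ is monic with cokernel $Z_{n+1}/Z_n\in\A$, and the sequences $(C_n)$ and $(W_n)$ are interleaved. For $B\in\B$, the tower $\Hom(W_n,B)$ is therefore interleaved with a tower of surjections, and its $\varprojlim^1$ vanishes. This says that $\Hom(\delta,B)$ is surjective. Applying this to an embedding of $\bigoplus W_n$ into an object of $\B$, we see that $\delta$ is monic.
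\end{proof}

\begin{theorem}\label{thm:char}
For a projective abelian model structure on a bicomplete abelian category, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The model structure has functorial factorizations.
\item[(b)] Objects can be presented functorially as quotients of projective objects.
\item[(c)] The category is well-powered.
\end{itemize}
\end{theorem}

\begin{proof}
For (a) $\Rightarrow$ (b), factor $0\to M$ as a trivial cofibration followed by a fibration. Proposition~\ref{prop:wp} gives (b) $\Rightarrow$ (c). Finally, both cotorsion pairs of the model structure have a thick right class, and in both $\omega$ is the class of projective objects. So (c) $\Rightarrow$ (a) follows from Theorem~\ref{thm:her}.
\end{proof}

\begin{example}
Every projective abelian model structure on a Grothendieck category has functorial factorizations, and dually so does every injective one. This holds whether or not its cotorsion pairs are generated by sets.
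\end{example}

\section{Locally presentable categories: functoriality vs.\ the weak Vop\v enka principle}\label{sec:lp}

Locally presentable categories are well-powered and co-well-powered, so the obstruction of Section~\ref{sec:neg} disappears. We show that the answer then depends on a large cardinal principle.

\subsection{The principle and its effect on towers}

A \textbf{graph} is a set with a binary relation. The \textbf{weak Vop\v enka principle} (WVP for short) says that $\Ord^{\rm op}$ has no full embedding into the category of graphs. It fails if there are no measurable cardinals, and it is consistent relative to a Woodin cardinal. Our goal is the following result.

\begin{theorem}\label{thm:wvp}
The following statements are equivalent.
\begin{itemize}
\item[(a)] WVP holds.
\item[(b)] Every weak factorization system on a locally presentable category is functorial.
\item[(c)] Every locally presentable model category has functorial factorizations.
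\item[(d)] For every locally presentable model category $\K$ and every small category $I$, the objectwise weak equivalences and objectwise fibrations define a model structure on $\K^I$.
\item[(e)] The same holds with objectwise cofibrations in place of objectwise fibrations.
\end{itemize}
\end{theorem}

We use two reformulations of WVP proved by T. Wilson.

\begin{theorem}[\cite{W1,W2}]\label{thm:Wilson}
WVP is equivalent to each of the following statements.
\begin{itemize}
\item[(i)] There is no sequence of graphs $(\Gamma_\alpha)_{\alpha\in\Ord}$ such that a morphism $\Gamma_\beta\to\Gamma_\alpha$ exists exactly when $\alpha\leq\beta$.
\item[(ii)] For every class $C$ there is a cardinal $\kappa$ such that, for every $\lambda>\kappa$, some elementary embedding $j\colon V\to M$ into a transitive class has critical point $\kappa$ and satisfies $j(\kappa)>\lambda$, $V_\lambda\subseteq M$ and $j(C\cap V_\lambda)\cap V_\lambda=C\cap V_\lambda$.
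\end{itemize}
\end{theorem}

The next two lemmas adapt to towers a theorem of J. Ad\'amek and J. Rosick\'y \cite{AR2}: under (i), classes closed under products and retracts are weakly reflective. The device of applying $j$ and then projecting comes from \cite{W1,W2}. A tower is \textbf{continuous} if its term at each limit ordinal is the limit of the earlier terms.

\begin{lemma}\label{lem:tower}
Assume WVP. In every continuous tower $(E_\alpha)_{\alpha\in\Ord}$ in a locally presentable category, some $E_{\kappa+1}\to E_\kappa$ has a section.
\end{lemma}

\begin{proof}
The category is a full reflective sub-category of the presheaves on a small category $\mathcal G$, so we may work with presheaves. Let $D_\alpha$ be the set consisting of $\mathcal G$ and the tower up to and including $E_\alpha$. Take $\kappa$ as in (ii) for the class function $\alpha\mapsto D_\alpha$. Take $\lambda$ with $(\alpha,D_\alpha)\in V_\lambda$ for all $\alpha\leq\kappa+1$, and let $j$ be the corresponding embedding.

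For $\alpha<\kappa$, the set $j(D_\alpha)=D_\alpha$ has rank less than $j(\kappa)$. So $D_\alpha\in V_\kappa$, and $j$ fixes $\mathcal G$ and $E_\alpha$ elementwise. Moreover, $j(D_\kappa)$ gives a tower indexed by the ordinals up to $j(\kappa)$, which agrees with ours up to $\kappa+1$.

For an element $x$ of $E_\kappa$, let $s(x)$ be the image of $j(x)$ in $E_{\kappa+1}$. By elementarity, $s$ is a morphism of presheaves. If $x_\alpha$ is the image of $x$ in $E_\alpha$, with $\alpha<\kappa$, then the image of $s(x)$ in $E_\alpha$ is $j(x_\alpha)=x_\alpha$. By continuity, $s$ is a section.
\end{proof}

\begin{lemma}\label{lem:gen}
Assume WVP. For every class $\J$ of morphisms in a locally presentable category $\K$, the pair $({}^\square(\J^\square),\J^\square)$ is a weak factorization system.
\end{lemma}

\begin{proof}
Given $X\to Y$, we build a continuous tower under $X$ with $E_0=Y$. Suppose $X\to E_\alpha$ is not in ${}^\square(\J^\square)$. Pulling back the right side of a square with no lifting, we get $E_{\alpha+1}\to E_\alpha$ in $\J^\square$ with no section under $X$. By Lemma~\ref{lem:tower} for $X/\K$, the process stops at some $\alpha$. Then $X\to E_\alpha\to Y$ is the desired factorization.
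\end{proof}

\subsection{Functorial factorizations from the principle}

The following induction is modelled on the construction of Reedy factorizations (compare \cite{Sh}).

\begin{proposition}\label{prop:wvp}
Assume WVP. Then every weak factorization system $(\Lc,\R)$ on a locally presentable category $\K$ is functorial.
\end{proposition}

\begin{proof}
The category $\D=\K^\to$ is complete and well-powered. Write it as the union of a continuous chain of small full sub-categories $\Sc_\alpha$, with $\Sc_0=\emptyset$, each closed up to isomorphism under binary products and subobjects. Let $H_\alpha(d,e)$ be the set of morphisms $d\to e$ factoring through an object of $\Sc_\alpha$. Two factorizations of the same morphism, through $z$ and $z'$, are linked by one through $z\times_ez'\subseteq z\times z'$. Therefore
\begin{equation}\label{eq:Lan}
H_\alpha(d,-)\text{ is the left Kan extension of }\Hom(d,-)|_{\Sc_\alpha}.
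\end{equation}

We construct a continuous chain of functorial factorizations $T_\alpha$, starting from $T_0(d)=X_d$. Given $T_\alpha$, write $\Sc=\Sc_{\alpha+1}$. Let $\J$ be the class of morphisms
\begin{equation}\label{eq:J}
(U\cdot B)\sqcup_{U\cdot A}(V\cdot A)\longrightarrow V\cdot B
\end{equation}
in $\K^{\Sc}$. Here the dot denotes a copower, $A\to B$ is in $\Lc$, and $U\subseteq V$ is the restriction to $\Sc$ of $H_\alpha(d,-)\subseteq\Hom(d,-)$ for some $d\in\D$. By Lemma~\ref{lem:gen}, there is a factorization
\[
T_\alpha|_{\Sc}\xrightarrow{\ i\ }T'\xrightarrow{\ p\ }Y|_{\Sc},\qquad i\in{}^\square(\J^\square),\quad p\in\J^\square.
\]
Let $T_{\alpha+1}$ be the pushout of $T_\alpha\leftarrow\Lan(T_\alpha|_{\Sc})\to\Lan(T')$, with Kan extensions along $\Sc\subseteq\D$. It is a functorial factorization which restricts to $T'$. As before, each stage is specified by a set.

For $e\in\D$, the functor $\Lan(-)(e)$ is a left adjoint. By \eqref{eq:Lan}, it sends \eqref{eq:J} to the analogous morphism for the inclusion of sets $H_\alpha(d,e)\subseteq H_{\alpha+1}(d,e)$. That morphism is a pushout of a coproduct of copies of $A\to B$, and it is invertible if $e\in\Sc_\alpha$. Apply \eqref{eq:adj} to $\Lc$ and to the class of isomorphisms. We find that $T_\alpha(e)\to T_{\alpha+1}(e)$ is in $\Lc$, and is invertible for $e\in\Sc_\alpha$. So the eventual values define a functorial factorization $T$ with every $X_d\to T(d)$ in $\Lc$.

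Now fix $d$. For $F\colon\D\to\K$, let $M_\alpha F$ be the limit of the $F(z)$ over all $d\to z$ with $z\in\Sc_\alpha$. By \eqref{eq:Lan} and adjunction, the condition $p\in\J^\square$ implies that
\[
M_{\alpha+1}T\longrightarrow M_\alpha T\times_{M_\alpha Y}M_{\alpha+1}Y
\]
is in $\R$. The objects $P_\alpha=M_\alpha T\times_{M_\alpha Y}Y_d$ form a continuous tower, and $P_{\alpha+1}\to P_\alpha$ is a pullback of this morphism. We have $P_0=Y_d$, and $P_\alpha=T(d)$ once $d\in\Sc_\alpha$. Hence $T(d)\to Y_d$ is in $\R$.
\end{proof}

\subsection{A symmetry which cannot be lifted}

\begin{proposition}\label{prop:notwvp}
Assume that WVP fails. Then there are a locally finitely presentable category $\K$, a weak factorization system $(\Lc,\R)$ on $\K$, and an object $Y$ with an involution $g$, with the following property. If $\emptyset\to E\to Y$ is an $(\Lc,\R)$-factorization, then no automorphism of $E$ covers $g$.
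\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Wilson}, there are graphs $\Gamma_\alpha$, for $\alpha\in\Ord$, such that $\Gamma_\beta$ maps to $\Gamma_\alpha$ exactly when $\alpha\leq\beta$.

\smallskip
\emph{The category.} A \emph{label} is a sequence of graphs indexed by the natural numbers. Morphisms and products of labels are termwise. Two labels are \emph{equivalent} if each maps to the other. A label is \emph{rich} if each of its terms receives a morphism from some $\Gamma_\alpha$.

An object of $\K$ is a set of \emph{nodes}, with a binary relation $\prec$ and a label $G_x$ for each node $x$. A morphism is a map $f$ of nodes preserving $\prec$, together with morphisms $G_x\to G_{f(x)}$. This is the category of models of a finitary Horn theory: it has a sort of nodes and, for each $n$, a sort of vertices projecting to the nodes, with adjacent vertices having the same projection. Hence $\K$ is locally finitely presentable. Enumerate its morphisms as $f_\xi\colon X_\xi\to Y_\xi$, for $\xi\in\Ord$.

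\smallskip
\emph{Types.} At stage $\xi$, choose ordinals $a<b$ and distinct ordinals $c_y$ strictly between them, one for each node $y$ of $Y_\xi$. We take $a$ above all ordinals chosen earlier, and so large that $\Gamma_a$ maps to every term of every rich label of $Y_\xi$. The \emph{types} of stage $\xi$ are the labels
\[
\Theta^\xi_{y,m}=(\underbrace{\Gamma_a,\dots,\Gamma_a}_{m},\Gamma_{c_y},\Gamma_b,\Gamma_b,\dots),\qquad m\geq0.
\]
They have the following properties.
\begin{itemize}
\item[(t1)] Types with different indices $(\xi,y,m)$ are inequivalent.
\item[(t2)] If $\eta\leq\xi$ and $y'$ is a node of $Y_\eta$, then $\Theta^\xi_{y,m}$ maps to $\Theta^\eta_{y',m+1}$.
\item[(t3)] If $G_y\times\Theta^\xi_{y,m}$ is rich, then it is equivalent to $\Theta^\xi_{y,m}$.
\end{itemize}
The first two follow by comparing ordinals termwise. In (t3), $G_y$ is rich, so $\Theta^\xi_{y,m}$ maps to $G_y$ by the choice of $a$.

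\smallskip
\emph{The factorizations.} We define $X_\xi\xrightarrow{i_\xi}E_\xi\xrightarrow{p_\xi}Y_\xi$ by recursion on $\xi$. First add to $X_\xi$, for each $(y,m)$, a \emph{top node} $t(y,m)$ over $y$, whose label $G_y\times\Theta^\xi_{y,m}$ maps to $G_y$ by the projection. Add the relations
\begin{equation}\label{eq:top}
e\prec t(y,m)\quad\text{for every node $e$ whose image $\bar e$ in $Y_\xi$ satisfies $\bar e\prec y$.}
\end{equation}
Then run the small object argument over $Y_\xi$ for the set $\{i_\zeta:\zeta<\xi\}$, adding the relations \eqref{eq:top} again after each step. We stop at an infinite regular cardinal greater than the sizes of the $X_\zeta$. The resulting $E_\xi$ satisfies \eqref{eq:top}, and $p_\xi\in\{i_\zeta:\zeta<\xi\}^\square$.

We claim that $i_\xi$ has the left lifting property with respect to every $p_\eta$, and argue by induction on $\xi$. Only the case $\eta\leq\xi$ needs a proof. Consider a square with bottom side $v\colon E_\xi\to Y_\eta$. Send a top node $t=t(y,m)$ of $E_\xi$ to the top node $t(v(t),m+1)$ of $E_\eta$, using $v$ and (t2) for the two factors of its label. Then extend over the attached copies of the $i_\zeta$, in order, using the induction hypothesis. If $e\prec t$ is one of the relations \eqref{eq:top}, then $v(e)\prec v(t)$. So this relation is preserved, by \eqref{eq:top} for $E_\eta$. This proves the claim.

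Consequently, $\Lc={}^\square\{p_\eta:\eta\in\Ord\}$ and $\R=\Lc^\square$ form a weak factorization system.

\smallskip
\emph{The structure of $E_\xi$.} Call the nodes of $E_\xi$ outside $X_\xi$ \emph{new}. By induction, $i_\xi$ identifies no nodes, changes no label of $X_\xi$, and only adds relations $e\prec e'$ with $e'$ new. Pushouts of $i_\xi$ have the same description. By (t3) and induction, a rich label of a new node is equivalent to a type of stage $\xi$ if the node is a top node of $E_\xi$, and to a type of an earlier stage otherwise.

Call distinct nodes $e$ and $e'$ \emph{twins} if $e\prec e'$, $e'\prec e$, and their labels are rich and equivalent. We claim that no two new nodes of $E_\xi$ are twins. By (t1), neither of two such nodes could be a top node. So each would be a new node of an attached copy of some $i_\zeta$ with $\zeta<\xi$. If $e\prec e'$ and $e'$ is new in such a copy, then $e$ is new in the same copy or was present before that copy was attached. Hence twins would be new in the same copy, contrary to the induction hypothesis.

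\smallskip
\emph{Conclusion.} Let $Y$ have two nodes $y_1$ and $y_2$, terminal labels, and the total relation. Let $g$ exchange the nodes. Suppose that $\emptyset\to E\to Y$ is an $(\Lc,\R)$-factorization, and that an automorphism $\tilde g$ of $E$ covers $g$.

Write $E\to Y$ as $f_\zeta$. As it belongs to $\R$, the morphism $i_\zeta$ has a retraction $r\colon E_\zeta\to E$ over $Y$. The node $t=r(t(y_1,0))$ has a rich label, and $e\prec t$ for every node $e$ of $E$. The node $\tilde gt$ has the same properties and an isomorphic label, and lies over $y_2$. So $t$ and $\tilde gt$ are twins.

Write $\emptyset\to E$ as $f_\eta$. As it belongs to $\Lc$, the morphism $p_\eta\colon E_\eta\to E$ has a section $s$. For each node $e$, the morphisms $s$ and $p_\eta$ show that $e$ and $s(e)$ have equivalent labels. Thus $s(t)$ and $s(\tilde gt)$ are twins. All nodes of $E_\eta$ are new, so we have a contradiction.
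\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wvp}]
Proposition~\ref{prop:wvp} gives (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (c) is clear.

Assume (a), and let $(\Lc,\R)$ be either weak factorization system of a locally presentable model category $\K$. The morphisms of $\K^I$ which are objectwise in $\R$ form a class $\J^\square$, with $\J$ the class of copowers of morphisms of $\Lc$ by representable functors. By Lemma~\ref{lem:gen}, this is the right class of a weak factorization system. By \eqref{eq:adj}, its left class lies objectwise in $\Lc$. In particular, morphisms with the left lifting property for objectwise fibrations are objectwise weak equivalences. The usual retract argument then gives (d). Dually, the morphisms which are objectwise in $\Lc$ form a class of the form ${}^\square\J$. By Lemma~\ref{lem:gen} it is the left class of a weak factorization system, whose right class lies objectwise in $\R$. This gives (e).

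Suppose that (a) fails, and take $\K$ as in Proposition~\ref{prop:notwvp}. It is a model category with cofibrations $\Lc$, fibrations $\R$, and all morphisms as weak equivalences. Statement (c) would give a $\Z/2$-equivariant $(\Lc,\R)$-factorization of $\emptyset\to Y$. So would (d) or (e) for $I=\Z/2$, by \eqref{eq:adj} and its dual. Hence (c), (d) and (e) fail.
\end{proof}

\subsection{Some remarks on the scope of the results}

\begin{remark}
The model category used in the last proof has a trivial homotopy category. Its product with simplicial sets is a locally finitely presentable model for the homotopy theory of spaces, and it still has no functorial factorizations.
\end{remark}

\begin{remark}
Every complete cotorsion pair in a Grothendieck category is functorially complete under WVP, by Theorem~\ref{thm:wvp}. Without WVP, we have proved this only under the hypotheses of Theorem~\ref{thm:her} or its dual. The category of Proposition~\ref{prop:notwvp} is not abelian, and we do not know whether those hypotheses can be dropped. Nor do we know whether every model category is Quillen equivalent to one with functorial factorizations.
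\end{remark}

\end{document}
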